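\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}\newcommand{\bN}{\mathbf N}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

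\title{Finite depth composites of subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article describes the unitary fusion categories generated by two subcategories, one of which is arbitrary, while the other is minimal over their intersection and has nontrivial double cosets of at least two sizes.
It follows that a finite depth subfactor whose even half is simple, and neither pointed nor Fibonacci, has only finitely many finite depth composites with any other subfactor.
For the Jones subfactors $A_{2n}$ with $n\geq 3$ we list these composites in terms of wreath products.
\end{abstract}

\section{Introduction}

Standard invariants of subfactors have been classified up to index $5\frac14$ \cite{AMP}, and composite indices are a basic obstacle to going further.
Given the standard invariants of $N\subset P$ and $P\subset M$, that of $N\subset M$ may be their tensor product, their free product \cite{BJ}, or something in between.
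The first three composite indices show what can happen in finite depth:
\begin{enumerate}[(1)]
\item At index $4$, the finite dihedral groups give infinitely many composites.
\item At index $3+\sqrt5$, Bisch and Haagerup proposed an infinite sequence of composites of $A_3$ with $A_4$, but only the first three exist \cite{Liu,IMP}. The third is built from the dual even half of the 2D2 subfactor of Morrison-Penneys \cite{MP}.
\item At index $6$, the finite quotients of $PSL(2,\mathbb Z)$ give infinitely many composites \cite{BH}.
\end{enumerate}
One would like to know which pairs of subfactors have infinitely many finite depth composites, and what the composites are.

Following Izumi-Morrison-Penneys \cite{IMP}, we study this question through the $P$-$P$ bimodules.
A \emph{composite} of unitary fusion categories $\cA$ and $\cB$ will mean a unitary \emph{fusion} category generated by full copies of $\cA$ and $\cB$.
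Beyond groups, the published classifications concern the Fibonacci category, which is the even half of $A_4$.
Liu determined its composites with itself and with $\mathbb Z/2$ \cite{Liu}, and Edie-Michell studied composites of several copies \cite{EM2}.
Recently He-Liu classified the categories generated by finitely many Fibonacci categories \cite{HL1}, and the composites of the Fibonacci category with a pointed category \cite{HL2}.
In \cite[Section 3]{EM2}, the problem for two copies of the even half of $A_{2n}$ is described as out of reach.

In this article one of the two factors is completely arbitrary.
For a connected Q-system $v$ in $\cA$, we write $\cA_v$ for the Morita equivalent category of $v$-$v$ bimodules.
The dimension of a set of simple objects is the sum of the squares of their dimensions.

\begin{defn}
An inclusion $\cD\subsetneq\cA$ is \emph{minimal} if, for every connected Q-system $v$ in $\cD$, each proper subcategory of $\cA_v$ is contained in $\cD_v$.
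It is \emph{exceptional} if all double cosets $\cD a\cD$ other than $\cD$ have the same dimension.

A subcategory $\cN\subseteq\cB$ is a \emph{point stabilizer of degree $k$} if there are a connected Q-system $v$ in $\cN$ and a faithful grading of $\cB_v$ by a transitive subgroup of $S_k$, such that $\cN_v$ is the sum of the components whose degree fixes the point $1$.
\end{defn}

For instance, if $\cA$ is \emph{simple}, meaning that its only proper subcategory is the trivial one, then $\mathrm{Vec}\subset\cA$ is minimal.
It is exceptional only when $\cA$ is pointed or Fibonacci (Lemma \ref{lem:Simple}).
Our main theorems are the following.

\begin{thm}\label{thm:Main}
Let $\cC$ be a composite of $\cA$ and $\cB$, and suppose that the inclusion of $\cD=\cA\cap\cB$ in $\cA$ is minimal and not exceptional.
Let $\cN$ be spanned by the simple $b\in\cB$ with $b\cA\subseteq\cA\cB$.
Then $k=\dim\cB/\dim\cN$ is an integer, $\cN$ is a point stabilizer of degree $k$ in $\cB$, and
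$$
\dim\cC=\dim\cB\cdot\left(\frac{\dim\cA}{\dim\cD}\right)^{k}.
$$
\end{thm}

By a \emph{section} of $\cA$ we mean an inclusion of subcategories of a category Morita equivalent to $\cA$.

\begin{thm}\label{thm:Finite}
Suppose that $\cA$ is simple and neither pointed nor Fibonacci, or that no minimal section of $\cA$ is exceptional.
Then for every unitary fusion category $\cB$, there are only finitely many composites of $\cA$ and $\cB$.

Consequently, fix the standard invariants of irreducible finite depth subfactors $N\subset P$ and $P\subset M$, one of which has such an $\cA$ as its category of $P$-$P$ bimodules.
Then $N\subset M$ has only finitely many possible finite depth standard invariants.
\end{thm}

So an infinite family of finite depth composites requires an exceptional minimal section on \emph{both} sides.
In good cases we can list the composites.

\begin{thm}\label{thm:Wreath}
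Let $\cA$ be simple, neither pointed nor Fibonacci, and without nontrivial autoequivalences, for example the even half of $A_{2n}$ with $n\geq3$.
Let $\cB$ be any unitary fusion category.
The composites of $\cA$ and $\cB$ in which $\cA\not\subseteq\cB$ are in bijection with the point stabilizers $\cN\subseteq\cB$.
The composite $\cC$ corresponding to $\cN$ is given by
$$
\cC_v\simeq\cA^{\boxtimes k}\rtimes\cB_v ,
$$
where $\cB_v$ permutes the $k$ factors through its grading.
\end{thm}

\begin{remark}
The exceptional inclusions must be excluded from Theorem \ref{thm:Main}.
Its formula fails for two copies of $\mathbb Z/2$ generating a large dihedral group.
It also fails for the dual even half of 2D2.
That category is generated by two Fibonacci categories \cite{MP,EM2}, each of dimension $1+q$ with $q=\frac12(3+\sqrt5)$, and it has dimension $(1+q)(1+q+q^2)$.
\end{remark}

Our results say nothing about infinite depth composites, or about pairs with exceptional sections on both sides that are not covered by the first hypothesis of Theorem \ref{thm:Finite}.
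We expect that only groups can produce infinite families.

\begin{conj}
If no category Morita equivalent to $\cA$ has a nontrivial invertible object, then $\cA$ has only finitely many composites with any $\cB$.
\end{conj}

To prove Theorem \ref{thm:Main}, we filter $\cC$ by the number of letters from $\cA$ needed to write an object.
Frobenius reciprocity gives an exchange lemma: a relation between two words lets all of $\cA$ slide from one end of a word to the other.
We may then replace the sliding letter by one whose double coset has a different dimension.
This rules out every long relation, and shows that $\cC$ is layered like a Hamming graph.
No connections or graph planar algebra calculations are needed.

The use of Frobenius reciprocity to control alternating words goes back to \cite{Liu,IMP}.
The language of descents and exchange comes from Coxeter groups, which govern the Fibonacci case in \cite{HL1}.
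When $k=1$ we have a factorization $\cC=\cA\cB$, and exact factorizations are studied in \cite{Gel,MPP}.

Minimal inclusions occur inside every extension, so Theorem \ref{thm:Main} is also a structure theorem for arbitrary unitary fusion categories.

\begin{cor}\label{cor:Maximal}
Let $\cB$ be a maximal proper subcategory of a unitary fusion category $\cC$.
There are a connected Q-system $v$ in $\cB$ and a subcategory $\cA$ of $\cC_v$ which is minimal over $\cD=\cA\cap\cB_v$ and generates $\cC_v$ together with $\cB_v$.
Either $\cD\subset\cA$ is exceptional, or $\dim\cC/\dim\cB=(\dim\cA/\dim\cD)^k$ and a category Morita equivalent to $\cB$ is graded by a transitive subgroup of $S_k$.
\end{cor}

For $\Rep(\Gamma/K)\subset\Rep(\Gamma)$, this dichotomy reflects the fact that a minimal normal subgroup $K$ is either abelian or a product of $k$ nonabelian simple groups permuted transitively by $\Gamma$.

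\section{Background}

General references are \cite{EGNO} for fusion categories and \cite{CHJP} for Q-systems.
Subcategories are full and closed under isomorphisms, tensor products and summands; in a fusion category they are then closed under duals.
We identify isomorphic objects, and $x\subset y$ means that $x$ is a summand of $y$.
For sets $X,Y$ of simple objects or bimodules, $XY$ is the set of simple summands of the products $xy$ which are defined.

\subsection{Q-systems and bimodules}\label{sec:QSystems}

Fix a unitary fusion category $\cC$.
A \emph{vertex} is a connected Q-system in $\cC$, and an \emph{$\cE$-vertex} is one contained in the subcategory $\cE$.
Every bimodule has a left and a right vertex, and we write $xy$ for the relative tensor product.
Objects of $\cC$ are the bimodules whose two vertices are trivial.
A bimodule \emph{lies in} $\cE$ if its underlying object does.

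Frobenius reciprocity holds for bimodules, and their dimension $d$ is additive and multiplicative.
The simple bimodules lying in $\cE$ between two given $\cE$-vertices form a set of dimension $\dim\cE$.
For an $\cE$-vertex $v$, we identify $\cE_v$-vertices with $\cE$-vertices.
The map $\cF\mapsto\cF_v$ is a bijection from the subcategories containing $\cE$ to those containing $\cE_v$.

Let $x$ be a simple bimodule whose left vertex $v$ is an $\cE$-vertex.
We call $x$ \emph{left $\cE$-free} if $x\bar x$ has no nontrivial simple summand in $\cE_v$.
In that case $e\mapsto ex$ is fully faithful on bimodules lying in $\cE$.
In general, the part $Q$ of $x\bar x$ lying in $\cE$ is the internal endomorphism algebra of $x$, so by \cite{Ost2} there is a factorization
\begin{equation}\label{eq:Factor}
x=e\,x_0,\qquad e\bar e=Q,\qquad x_0\text{ left $\cE$-free}.
\end{equation}
Here the right vertex of $e$ is $Q$.
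So if $v$ and $Q$ lie in a smaller subcategory, then so do $e$ and its right vertex.

Let $e'$ run over the simple bimodules lying in $\cE$ with right vertex $v$ and a given left $\cE$-vertex, and let $y$ run over the simple summands of the $e'x$.
Each $y$ is of the form $e''x_0$, and therefore
\begin{equation}\label{eq:Orbit}
\sum_y d(y)^2=d(x_0)^2\dim\cE,
\qquad
\sum_{e'}d(e')\,e'x=\frac{d(x)}{d(x_0)^2}\sum_y d(y)\,y .
\end{equation}
The first sum does not depend on the given left vertex.
It also shows that a proper subcategory has at most half the dimension of the whole.

\subsection{Minimal inclusions}

\begin{lem}\label{lem:Exists}
Let $\cA,\cB\subseteq\cC$ with $\cA\not\subseteq\cB$.
There are an $(\cA\cap\cB)$-vertex $v$ and a subcategory $\cE\subseteq\cA_v$ which is minimal over $\cE\cap\cB_v$.
\end{lem}
\begin{proof}
Start with $v$ trivial and $\cE=\cA$.
If $\cE$ is not minimal over $\cE\cap\cB_v$, there are a vertex $u$ in $\cE\cap\cB_v$ and a proper subcategory of $\cE_u$ not contained in $\cB_u$.
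Replace $v$ by $u$, and $\cE$ by this subcategory.
The dimension is at least halved each time, so the process stops.
\end{proof}

\begin{lem}\label{lem:Simple}
If $\mathrm{Vec}\subset\cA$ is exceptional, then $\cA$ is pointed or Fibonacci.
\end{lem}
\begin{proof}
All nontrivial simple objects have the same dimension $\delta$.
If there are two of them, $x\neq y$, then decomposing $x\bar y$ shows that $\delta$ is an integer.
Decomposing $x\bar x$ gives $\delta^2\equiv1\pmod\delta$, so $\delta=1$.
Otherwise $\cA$ has rank $2$, and a unitary fusion category of rank $2$ is pointed or Fibonacci \cite{Ost1}.
\end{proof}

\begin{nota}
From now until the end of Section \ref{sec:Permutation}, we assume the hypotheses of Theorem \ref{thm:Main}.
Before Section \ref{sec:Permutation}, both vertices of every bimodule are $\cD$-vertices.
We write $\bA,\bB,\bD$ for the sets of simple bimodules lying in $\cA,\cB,\cD$, and \emph{free} means $\cA$-free.

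A \emph{letter} is an element of $\bA\setminus\bD$.
The \emph{weight} $w(a)$ of a letter is the dimension of the set of elements of $\bD a\bD$ with two given vertices.
By \eqref{eq:Orbit} it does not depend on these vertices, so it is the dimension of a double coset in $\cA$.
\end{nota}

Our hypotheses now read as follows.
\begin{enumerate}
\item[(M)] A subcategory of $\cA_v$ which contains a letter is all of $\cA_v$.
\item[(W)] There are at least two weights. Each occurs for letters with any given vertices.
\end{enumerate}
By \eqref{eq:Factor}, if $x\bar x$ contains no letter, then $\bD x$ contains a left free bimodule.
Taking duals exchanges left and right, and we use the mirror images of our statements freely.

\begin{lem}\label{lem:Perfect}
For every letter $a$, the bimodule $a\bar a$ contains a letter.
\end{lem}
\begin{proof}
Suppose not, and write $a=tg$ with $t\in\bD$ and $g$ left $\cD$-free.
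Then $g\bar g\subset\bar t\,a\bar a\,t$ lies in $\cD$, so $g$ is an invertible letter, say with left vertex $v$ and right vertex $u$.
The subcategory $g\cD_u\bar g$ of $\cA_v$ is proper, so it is contained in $\cD_v$ by (M).
Hence any object $y\in\bD g\bD$ of $\cA$ satisfies $y\cD\bar y\subseteq\cD$.

The simple objects with this last property span a subcategory, which is $\cA$ by (M).
For each of them, $\cD y\cD=\cD y$, and the left $\cD$-free part of $y$ is invertible.
By \eqref{eq:Orbit}, every double coset has dimension $\dim\cD$, contradicting (W).
\end{proof}

\section{The $\cA$-orbits}

\subsection{Levels and descents}

\begin{defn}
The \emph{level} $\ell(x)$ of a simple bimodule $x$ is the least $j$ such that $x$ is a summand of a word $b_0a_1b_1\cdots a_jb_j$, with $b_i\in\bB$ and the $a_i$ letters.
Such a word with $j=\ell(x)$ is a \emph{geodesic} for $x$.

The \emph{left orbit} of $x$ is $\bA x$, and its elements of least level are the \emph{left feet} of $x$.
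We call $x$ a \emph{left descent} if it is not one of them.
\end{defn}

The level is subadditive and constant on $\bB x\bB$, and within a left orbit it varies by at most $1$.
If $\ell(x)\geq1$, then $\bB x$ contains a left descent and $x\bB$ contains a right descent.

\begin{defn}
A left orbit is \emph{regular} if it contains a left free $W$ with $\ell(aW)=\ell(W)+1$ for every letter $a$.
Its feet then form the set $\bD W$, and its descents are the simple bimodules $aW$ with $a$ a letter.
The \emph{left label} of $aW$ is $w(a)$.
We write $(R_j)$ for the statement that all left and right orbits of least level less than $j$ are regular.
\end{defn}

In a regular orbit, if $U$ is any foot and $a$ is a letter, then every summand of $aU$ is a descent with label $w(a)$.
In particular, labels do not depend on the choice of $W$.

\begin{lem}\label{lem:Translate}
Assume $(R_j)$.
Let $x$ be a left descent with foot $U$, let $y$ be simple, and let $x'\subset xy$ be simple with $\ell(x')=\ell(x)+\ell(y)\leq j$.
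Then $x'$ is a left descent with the same label as $x$, and it has a foot contained in $Uy$.
\end{lem}
\begin{proof}
We have $x\subset aU$ for a letter $a$, so $x'\subset aU'$ for a summand $U'$ of $Uy$, and $\ell(U')<\ell(x')$.
\end{proof}

In particular, being a left descent, and the left label, are constant on $\bD x\bB$.

\subsection{The exchange lemma}

\begin{defn}
A simple bimodule $V$ is \emph{low} if it is neither a left nor a right descent.
It is \emph{linking} if it is low and $\bD V\bD$ contains a left and right free $Z$, with vertices $v$ and $u$, such that $\cA_vZ=Z\cA_u$.
\end{defn}

Both notions are symmetric between left and right, and depend only on $\bD V\bD$.

\begin{lem}[Exchange]\label{lem:Exchange}
Assume $(R_j)$. Let $V$ be low with $\ell(V)<j$, and let $c$ be a letter.
\begin{enumerate}[(1)]
\item If $V$ is linking, then every summand of $Vc$ is a left descent with label $w(c)$ and feet in $\bD V\bD$.
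\item If $V$ is not linking, then $V\bA\ov V$ contains no letter, and no summand of $Vc$ is a left descent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The rule $zZ=Zz'$ defines an isomorphism $z\mapsto z'$ between the fusion rings of $\cA_v$ and $\cA_u$.
Comparing levels shows that it matches letters with letters, so it preserves weights.
Write $V\subset tZt'$ with $t,t'\in\bD$.
Each summand of $t'c$ is a summand of some $z't''$, where $z'\in\cA_u$ is a letter of weight $w(c)$ and $t''\in\bD$.
So each summand of $Vc$ is a summand of $tZz't''=tz\,Zt''$.
Hence it is a summand of $aU$, where $a\subset tz$ is a letter of weight $w(c)$ and $U\subset Zt''$ is a foot.

(2) By regularity, $\bD V$ contains a left free $W$, and $W=Zt$ with $Z$ right free and $t\in\bD$.
Since $Z\ov Z\subset W\ov W$, the bimodule $Z$ is also left free.
Let $v$ and $u$ be its vertices.

Suppose that $V\bA\ov V$ contains a letter.
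Then so does $Z\cA_u\ov Z$, so $\Hom(zZ,Zz')\neq0$ for a letter $z\in\cA_v$ and a simple $z'\in\cA_u$.
Both sides are simple, so $zZ=Zz'$.
The simple $z\in\cA_v$ for which such a $z'$ exists span a subcategory, which is $\cA_v$ by (M).
The map $z\mapsto z'$ is injective and preserves dimensions, so it is onto, because $\dim\cA_v=\dim\cA_u$.
Thus $V$ is linking, a contradiction.

Finally, suppose that a summand $y$ of $Vc$ is a left descent.
Then $y=aW'$ with $a$ a letter, so $a\bar a\subset y\bar y\subset Vc\bar c\ov V$.
By Lemma \ref{lem:Perfect}, this contradicts what we just proved.
\end{proof}

\begin{lem}\label{lem:Multiset}
Assume $(R_j)$ and $\ell(x)\leq j$.
The multiset $M(x)$ of the weights of the letters in a geodesic for $x$ depends only on $\bB x\bB$.
\end{lem}
\begin{proof}
We induct on $\ell(x)$, the case $\ell(x)=0$ being trivial.
For a left descent $y\in\bB x\bB$, let $M_L(y)$ be the multiset of a left foot of $y$ together with the left label of $y$.
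Define $M_R(y')$ similarly for a right descent $y'$.
The multiset of any geodesic is of the form $M_L(y)$, so it suffices to show that $M_L(y)=M_R(y')$ for all such $y$ and $y'$.
The sets $y\bB$ and $\bB y'$ meet, so by Lemma \ref{lem:Translate} we may assume $y=y'$.

Write $y\subset Vc$, with $V$ a right foot and $c$ a letter, so that $M_R(y)=M(V)+\{w(c)\}$.
If $V$ is a left descent with foot $U$, then $y$ has the same left label as $V$ and has a left foot in $Uc$.
Hence $M_L(y)=M_L(V)+\{w(c)\}=M_R(y)$.
Otherwise $V$ is low, and Lemma \ref{lem:Exchange} shows that $V$ is linking and $M_L(y)=\{w(c)\}+M(V)$.
\end{proof}

\begin{prop}\label{prop:Regular}
Every left or right orbit is regular.
\end{prop}
\begin{proof}
The statement $(R_0)$ is vacuous, so we assume $(R_j)$ and prove $(R_{j+1})$.
Call a simple $W$ of level $j$ \emph{flat} if it is not a left descent and $aW$ has a summand of level $j$ for some letter $a$.
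Flatness is constant on $\bD W\bB$.

Suppose that $W$ has level $j$ and is neither a left descent nor flat.
Then $W\ov W$ contains no letter, so $\bD W$ contains a left free bimodule.
That bimodule is not flat either, so the orbit is regular.
By symmetry, it remains to show that there are no flat bimodules.
This is clear for $j=0$, since no letter lies in $\cB$.
Let $j\geq1$.

\smallskip\noindent
\emph{Step 1: if $W$ has level $j$ and is not a left descent, then $\bD W\bB$ contains a left free bimodule.}
We may assume that $W$ is a right descent, say $W\subset Vc$ with $V$ a right foot.
Since $W$ is not a left descent, $V$ is low by Lemma \ref{lem:Translate}, and it is not linking by Lemma \ref{lem:Exchange}(1).
By Lemma \ref{lem:Exchange}(2), $W\ov W$ contains no letter.

\smallskip\noindent
\emph{Step 2: if $W$ is flat, then $\bA W\subseteq\bD W\bB$.}
By Step 1 we may assume that $W$ is left free.
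Then $W'=aW$ has level $j$ for some letter $a$, and it is not a left descent.
Choose a left free $W^*\in\bD W'\bB$, with left vertex $v$.
By Lemma \ref{lem:Perfect}, $W'\ov{W'}$ contains a letter, and hence so does $W^*\bB\ov{W^*}$.
So the simple bimodule $zW^*$ belongs to $W^*\bB$ for some letter $z\in\cA_v$.
The simple $z\in\cA_v$ with $zW^*\in W^*\bB$ span a subcategory, which is $\cA_v$ by (M).
As $\bA W^*=\bD\cA_vW^*$, we get $\bA W^*\bB=\bD W^*\bB$.
This set contains $W$, and the claim follows.

\smallskip\noindent
\emph{Step 3.}
Suppose that $W$ is flat.
As in Step 1, we may assume that $W\subset Vc$, where $V$ is low, not linking, and of level $j-1$.
Using (W), choose a letter $a$ with $w(a)\neq w(c)$, and a summand $y$ of $aV$.
Then $\ell(y)=j$, and $y$ is not a right descent by the mirror image of Lemma \ref{lem:Exchange}(2).

Since $\bar ay$ and $W\bar c$ both contain $V$, the bimodules $yc$ and $aW$ have a common summand $y'$.
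By Step 2, $y'\in\bB W\bB$, so $\ell(y')=j$.
Thus $y$ is flat in the mirror sense, and the mirror image of Step 2 gives $y'\in\bB y\bB$.
Now Lemma \ref{lem:Multiset} gives
$$
M(V)+\{w(c)\}=M(W)=M(y)=\{w(a)\}+M(V),
$$
a contradiction.
\end{proof}

The lemmas of this section therefore hold at every level.

\section{The $\cB$-orbits}

\subsection{Pairs of descents}

\begin{defn}
For $b\in\bB$, a \emph{$b$-pair} is a pair $(x,x')$ of left descents with $x'\in\bD b\bD x$.
Its two members have the same level, and $(x',x)$ is a $\bar b$-pair.
Let $n(b)$ be the least level of a $b$-pair.
\end{defn}

Since $\cC$ is a fusion category, the level is bounded.
By Proposition \ref{prop:Regular}, every simple bimodule of maximal level is a left descent.
Hence $b$-pairs exist for every $b$, and $n(b)$ is finite.

\begin{lem}\label{lem:Normalizer}
$\cN$ is a subcategory containing $\cD$.
For $b\in\bB$, the following are equivalent: $b$ lies in $\cN$; $b\bA\subseteq\bA\bB$; $b$ is linking; $n(b)=1$.
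\end{lem}
\begin{proof}
The condition $b\bA\subseteq\bA\bB$ holds on $\bD$ and passes to summands of products.
This gives the first claim and the first equivalence.
Every $b\in\bB$ is low, and the left descents of level $1$ are the elements of level $1$ in $\bA\bB$.
So the second equivalence is Lemma \ref{lem:Exchange}.
Finally, by Lemma \ref{lem:Translate}, $n(b)=1$ exactly when some summand of some $bc$, with $c$ a letter, is a left descent.
By Lemma \ref{lem:Exchange}, this means that $b$ is linking.
\end{proof}

\begin{lem}\label{lem:Pair}
Let $n=n(b)\geq2$, and let $(x,x')$ be a $b$-pair of level $n$, with left labels $(\alpha,\alpha')$ and left feet $U,U'$.
Let $U^\dagger\in U\bB$ be a right descent, with right foot $U_1$.
\begin{enumerate}[(1)]
\item The right label of $U^\dagger$ is $\alpha'$.
\item There are a letter $a$ of weight $\alpha$ and a summand $V$ of $aU_1$ with $U'\in\bD b\bD V\bB$.
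\item For every weight $\omega$, there is a $b$-pair of level $n$ with labels $(\alpha,\omega)$, whose second member has a left foot in $U'\bB$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x\subset aU$ and $U^\dagger\subset U_1c$, with $a$ and $c$ letters.
Then $x\in Vc\bB$ for a summand $V$ of $aU_1$.
Hence $x'\in V'c\bB$ for some $V'\in\bD b\bD V$.
As $\ell(U_1)=n-2$ and $\ell(x')=n$, both $V$ and $V'$ have level $n-1$, and neither is a right descent.
Moreover, $V$ is a left descent with label $\alpha$.
By the minimality of $n$, $V'$ is not a left descent, so it is low.

Some summand of $V'c$ belongs to $x'\bB$, and so it is a left descent with label $\alpha'$.
By Lemma \ref{lem:Exchange}, $V'$ is linking, $w(c)=\alpha'$, and $U'\in\bD V'\bB$.
This proves (1) and (2).

For (3), take a letter $\tilde c$ of weight $\omega$ and a summand $\tilde x'$ of $V'\tilde c$.
By Lemma \ref{lem:Exchange}(1), $\tilde x'$ is a left descent of level $n$ with label $\omega$.
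Its feet are in $\bD V'\bD\subseteq\bD U'\bB$, so one of them is in $U'\bB$.
There is a summand $\tilde x$ of $V\tilde c$ with $\tilde x'\in\bD b\bD\tilde x$.
By Lemma \ref{lem:Translate}, $\tilde x$ is a left descent with label $\alpha$.
\end{proof}

\begin{prop}\label{prop:Short}
We have $n(b)\leq2$ for every $b\in\bB$.
\end{prop}
\begin{proof}
Suppose that $n=n(b)\geq3$, and take $(x,x')$ as in Lemma \ref{lem:Pair}.
Choose a right descent in $U'\bB$, with right foot $U_1'$.
Since $\ell(U_1')=n-2\geq1$, we may also choose a right descent $T\in U_1'\bB$.
Let $\gamma$ be its right label.
These choices depend only on the set $U'\bB$.

Lemma \ref{lem:Pair}(2), applied to $(x',x)$, gives a letter $a'$ such that $a'U_1'$ has a summand in $\bB U\bB$.
Then $a'T$ also has a summand in $\bB U\bB$, and this summand has level $n-1=\ell(T)+1$.
By the mirror image of Lemma \ref{lem:Translate}, it is a right descent with label $\gamma$, and so is some element of $U\bB$.
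By Lemma \ref{lem:Pair}(1), $\gamma=\alpha'$.

Thus $\alpha'$ is determined by $U'\bB$.
This contradicts Lemma \ref{lem:Pair}(3) and (W).
\end{proof}

\subsection{Counting descents}

For a bimodule $y$ and a weight $\omega$, let $d_\omega(y)$ be the sum of the dimensions of the simple summands of $y$ which are left descents with label $\omega$, counted with multiplicity.
Define $d_*(y)$ in the same way using the linking summands.
For $x$ simple, set
$$
\Delta_\omega(x)=\frac{\sum_b d(b)\,d_\omega(bx)}{d(x)\dim\cB},
\qquad
\Lambda(x)=\frac{\sum_b d(b)\,d_*(bx)}{d(x)\dim\cB},
$$
where $b$ runs over the elements of $\bB$ with trivial left vertex for which $bx$ is defined.
By \eqref{eq:Orbit}, $\Delta_\omega(x)$ is the proportion of left descents with label $\omega$ among the elements of $\bB x$ with trivial left vertex, each counted with its squared dimension.
In particular, $\Delta_\omega(x)>0$ exactly when $\bB x$ contains such a descent.
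Likewise $\Lambda(x)$ is the proportion of linking elements.

\begin{lem}\label{lem:Delta}
The function $\Delta_\omega$ is constant on $\bB x\bB$.
If $V$ is not a right descent, $c$ is a letter, and $y\subset Vc$ is simple, then
$$
\Delta_\omega(y)=
\begin{cases}
\Delta_\omega(V)+\Lambda(V)&\text{if }w(c)=\omega,\\
\Delta_\omega(V)&\text{otherwise.}
\end{cases}
$$
\end{lem}
\begin{proof}
Constancy on $\bB x$ follows from the description as a proportion.
For $b'\in\bB$, Lemma \ref{lem:Translate} gives $d_\omega(bxb')=d_\omega(bx)d(b')$.
So $\Delta_\omega(x)$ is an average, with positive coefficients, of the values of $\Delta_\omega$ on the summands of $xb'$.
Now consider the finitely many elements of $x\bB$ whose right vertex is one of two given vertices.
Applying this averaging property where $\Delta_\omega$ is largest shows that $\Delta_\omega$ is constant on them.

For the formula, write $V=V_0t$ with $V_0$ right free and $t\in\bD$.
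Then $V$ and $V_0$ have the same $\Delta_\omega$ and $\Lambda$, and $y=V_0c'$ with $w(c')=w(c)$.
No summand $V_i$ of $bV_0$ is a right descent.
If $V_i$ is a left descent, then all summands of $V_ic'$ are left descents with the same label, by Lemma \ref{lem:Translate}.
If $V_i$ is linking, they are all left descents with label $w(c)$, and otherwise none is a left descent, by Lemma \ref{lem:Exchange}.
Adding up dimensions gives the formula.
\end{proof}

\begin{lem}\label{lem:Swap}
Let $b\in\bB$ not lie in $\cN$, and let $a',a$ be letters of different weights.
Every summand $p$ of $a'ba$ has level $2$, and it has a geodesic whose letters have weights $w(a),w(a')$, in this order.
\end{lem}
\begin{proof}
As $b$ is not linking, no summand of $ba$ is a left descent, so $\ell(p)=2$.
Call $p$ \emph{good} if it has the required geodesic.
By Lemma \ref{lem:Multiset}, this is equivalent to $\Delta_{w(a)}(p)>0$.
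If $p\subset ya$ with $y$ a summand of $a'b$, then $\Delta_{w(a)}(y)=0$.
So by Lemma \ref{lem:Delta}, $p$ is good if and only if $\Lambda(y)>0$, a condition which only involves $y$.
Symmetrically, if $p\subset a'y'$ with $y'$ a summand of $ba$, then whether $p$ is good depends only on $y'$.

We have $n(b)=2$ by Lemma \ref{lem:Normalizer} and Proposition \ref{prop:Short}.
Applying Lemma \ref{lem:Pair}(3) to each member in turn gives a $b$-pair $(x,x')$ of level $2$ with labels $(w(a),w(a'))$.
By Lemma \ref{lem:Pair}(2), $x'\in p_0\bB$ for a summand $p_0$ of some $a_0'ba_0$, where $w(a_0')=w(a')$ and $w(a_0)=w(a)$.
Since $x\in\bB p_0\bB$ has left label $w(a)$, the bimodule $p_0$ is good.

Now write $p_0\subset y_0a_0$ with $y_0\subset a_0'b$, and $p\subset a'y'$ with $y'\subset ba$.
Both $\ov{a_0'}\,y_0$ and $y'\bar a$ contain $b$, so $y_0a$ and $a_0'y'$ have a common summand $p_1$.
By the first paragraph, $p_1$ is good because $p_0$ is, and $p$ is good because $p_1$ is.
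\end{proof}

\begin{prop}\label{prop:Hamming}
Let $k=\dim\cB/\dim\cN$.
For every simple $x$, we have $\sum_\omega\Delta_\omega(x)=\ell(x)/k$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Delta}, applied along a geodesic, it suffices to show that $\Lambda(V)=1/k$ whenever $V$ is not a right descent.
We induct on $m=\ell(V)$.
For $m=0$ this follows from Lemma \ref{lem:Normalizer}.

For $m\geq1$, write $V\subset V_1c_1b$, with $\ell(V_1)=m-1$, $c_1$ a letter, and $b\in\bB$.
Choose a letter $c$ of weight $\omega\neq w(c_1)$, and a summand $y$ of $Vc$.
Then $\ell(y)=m+1$, and Lemma \ref{lem:Delta} gives
$$
\Delta_\omega(y)=\Delta_\omega(V_1)+\Lambda(V).
$$
We also have $y\subset V_1p$ for a summand $p$ of $c_1bc$.
This $p$ has level $2$, so $b$ does not lie in $\cN$.
By Lemma \ref{lem:Swap}, $y\subset V_1b_0c'b_1c_1'b_2$, with $b_i\in\bB$, $w(c')=\omega$, and $w(c_1')=w(c_1)$.
Applying Lemma \ref{lem:Delta} along this word gives
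$$
\Delta_\omega(y)=\Delta_\omega(V_1)+\Lambda(V_1'),
$$
where $V_1'\subset V_1b_0$ has level $m-1$ and is not a right descent.
So $\Lambda(V)=\Lambda(V_1')=1/k$.
\end{proof}

\section{Global dimension and the permutation action}

\subsection{The global dimension}

\begin{thm}\label{thm:Dimension}
The number $k$ is the maximal level, and in particular it is an integer.
With $q=\dim\cA/\dim\cD-1$, the simple objects of $\cC$ of level $j$ form a set of dimension $\binom kj q^j\dim\cB$.
\end{thm}
\begin{proof}
At the maximal level every simple bimodule is a left descent, so the first claim follows from Proposition \ref{prop:Hamming}.

Let $D_j$ be the dimension of the set of simple objects of level $j$.
By Proposition \ref{prop:Hamming}, the left descents among them have dimension $\frac jkD_j$.
Consider a left orbit, with left free foot $W$.
The feet which are objects of $\cC$ have dimension $d(W)^2\dim\cD$, and the descents which are objects of $\cC$ have dimension $d(W)^2(\dim\cA-\dim\cD)$.
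Summing over orbits,
$$
\frac{j+1}{k}\,D_{j+1}=q\left(1-\frac jk\right)D_j .
$$
Since $D_0=\dim\cB$, the formula follows.
\end{proof}

\subsection{The permutation action}\label{sec:Permutation}

We now allow all $\cN$-vertices.
From here on, $\bB$ and $\bN$ denote the sets of simple bimodules between $\cN$-vertices which lie in $\cB$ and $\cN$ respectively.

\begin{lem}\label{lem:Invertible}
For every $b\in\bB$, the set $\bN b\bN$ contains an invertible bimodule.
If $b$ is right $\cN$-free, then $b\bar b$ lies in $\cN$.
\end{lem}
\begin{proof}
For the first claim we may assume that $b$ is an object of $\cB$ which is not in $\cN$.
By Lemma \ref{lem:Pair}(3), there is a $b$-pair $(x,x')$ of level $2$ with labels $\alpha\neq\alpha'$.
Suppose that a simple $z\subset x\bar x$ lies in $\cB$ but not in $\cN$.
Then $(x,x)$ is a $z$-pair of level $n(z)=2$.
Applying Lemma \ref{lem:Pair}(1) to both pairs, with the same $U^\dagger$, gives $\alpha=\alpha'$.
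So there is no such $z$, and the same holds for $x'$.

By \eqref{eq:Factor}, $x=hx_0$ and $x'=h'x_0'$, with $h,h'\in\bN$ and $x_0,x_0'$ left $\cB$-free.
Then $x_0'=gx_0$ for some $g\in\bN b\bN$.
Since $g\bar g\subset x_0'\ov{x_0'}$ lies in $\cB$, the bimodule $g$ is invertible.

For the second claim, choose $h\in\bN$ and an invertible $g$ with $b\in hg\bN$.
The bimodule $hg$ is simple and belongs to $b\bN$.
As $b$ is right $\cN$-free, $hg=bh'$ for some $h'\in\bN$.
Therefore $b\bar b\subset hg\bar g\bar h=h\bar h$.
\end{proof}

\begin{thm}\label{thm:Stabilizer}
$\cN$ is a point stabilizer of degree $k$ in $\cB$.
\end{thm}
\begin{proof}
For an $\cN$-vertex $v$, consider the cosets $b\bN$, where $b\in\bB$ has left vertex $v$.
Each has a right $\cN$-free generator, and by \eqref{eq:Orbit} the squared dimensions of these generators add up to $k$.
Choose $v$ so that the number of cosets with an invertible generator is as large as possible, and let $g_1,\dots,g_r$ be these generators.
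We may take $g_1$ to be the identity bimodule of $v$.

Suppose that there is another coset, with right $\cN$-free generator $b$ and right vertex $u$.
Each $\bar g_jb$ is right $\cN$-free, so $\bar g_jb\bar bg_j$ lies in $\cN$ by Lemma \ref{lem:Invertible}.
By \eqref{eq:Factor}, the coset $\bar bg_j\bN$ at $u$ then has an invertible generator.
It is not the coset of the identity, because $g_j\notin b\bN$.
If $\bar bg_i\bN=\bar bg_j\bN$, then
$$
\bar g_ib\bar bg_j=(\bar g_ib\bar bg_i)\,\bar g_ig_j
$$
has a summand in $\bN$, so $\bar g_ig_j\in\bN$ and $i=j$.
Thus $u$ has at least $r+1$ cosets with an invertible generator, contrary to the choice of $v$.
Hence there is no other coset, and $r=k$.

For a simple $b\in\cB_v$, the bimodule $bg_j$ is simple, so it belongs to a single coset $g_{\pi_b(j)}\bN$.
If $b''\subset b'b$, then $\pi_{b''}=\pi_{b'}\pi_b$, and $\pi_1$ is the identity.
So $\pi$ is a faithful grading of $\cB_v$ by a subgroup of $S_k$.
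For suitable $h\in\bN$, the object $g_ih\bar g_j$ sends $j$ to $i$, so this subgroup is transitive.
Finally, $\pi_b(1)=1$ exactly when $b\in\cN_v$.
\end{proof}

\subsection{Finiteness}

We can now deduce the first results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Sum the formula of Theorem \ref{thm:Dimension} over $j$, and combine it with Theorem \ref{thm:Stabilizer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Maximal}]
Apply Lemma \ref{lem:Exists} to the pair $\cC,\cB$.
The subcategory $\cB_v$ is maximal in $\cC_v$, so the subcategory we obtain generates $\cC_v$ together with $\cB_v$.
Now use Theorem \ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
We first bound the dimension of a composite $\cC$.
Suppose that $\cA$ is simple and neither pointed nor Fibonacci.
Either $\cC=\cB$, or $\cA\cap\cB$ is trivial.
In the second case, Lemma \ref{lem:Simple} and Theorem \ref{thm:Main} give
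$$
\dim\cC\leq\dim\cB\cdot(\dim\cA)^{\dim\cB}.
$$

Suppose instead that no minimal section of $\cA$ is exceptional, and set $\cB^0=\cB$.
If $\cA\not\subseteq\cB^i$, apply Lemma \ref{lem:Exists} to $\cA$ and $\cB^i$ to obtain $v$ and $\cE$.
Let $\cB^{i+1}\supset\cB^i$ be the subcategory of $\cC$ for which $\cB^{i+1}_v$ is generated by $\cE$ and $\cB^i_v$.
By Theorem \ref{thm:Main},
$$
\dim\cB^{i+1}\leq\dim\cB^i\cdot(\dim\cA)^{\dim\cB^i}.
$$
Each step strictly enlarges $\cA\cap\cB^i$, so we reach $\cC$ in at most $\operatorname{rank}\cA$ steps.
Again $\dim\cC$ is bounded in terms of $\cA$ and $\cB$.

There are finitely many fusion rings of bounded dimension.
By Ocneanu rigidity, each has finitely many categorifications, and there are finitely many tensor functors between two given fusion categories \cite[Theorems 2.28 and 2.31]{ENO}.
The unitary structures on these categories and functors are unique up to unitary equivalence \cite{Reu}.
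So there are finitely many composites.

If $N\subset M$ has finite depth, the $P$-$P$ bimodules generated by the two inclusions form a composite.
This composite, together with the Q-systems of the two inclusions, determines the standard invariant of $N\subset M$.
\end{proof}

\section{$A_{2n}$ and wreath products}

We finish with Theorem \ref{thm:Wreath}.
The even half of $A_{2n}$ has simple objects $f^{(2j)}$ for $0\leq j<n$.
The square of each nontrivial one contains the generator $f^{(2)}$, so this category is simple.
For $n\geq3$ it is neither pointed nor Fibonacci, and it has no nontrivial autoequivalences by \cite{EM1}.

If a group $G$ acts on $\cP$ and grades $\cE$, we write $\cP\rtimes\cE$ for the subcategory $\bigoplus_g\cP g\boxtimes\cE_g$ of $(\cP\rtimes G)\boxtimes\cE$.
The next lemma is close to the analysis of exact factorizations in \cite{MPP}.

\begin{lem}\label{lem:Crossed}
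Let $\cP,\cE$ be subcategories with trivial intersection.
Suppose that $\cP$ has no nontrivial grading, and that $e\cP=\cP e$ for every simple $e\in\cE$.
Then each such $e$ defines an autoequivalence $\theta_e$ of $\cP$ with $ex\cong\theta_e(x)e$.
The $\theta_e$ form a grading of $\cE$, and $\cP\cE\simeq\cP\rtimes\cE$.
\end{lem}
\begin{proof}
The functors $x\mapsto ex$ and $x\mapsto xe$ on $\cP$ are fully faithful and have the same image.
This defines $\theta_e$, together with unitaries $R_e\colon ex\to\theta_e(x)e$ which are natural and monoidal in $x$.
Since $\cP$ has no nontrivial grading, monoidal isomorphisms between its autoequivalences are unique.
In particular, its group of autoequivalences acts on it.

Composing $R_e$ and $R_{e'}$ gives unitaries $ee'x\to\theta_e\theta_{e'}(x)ee'$, which preserve each isotypic component $e''\otimes H$ of $ee'$.
For simple $x$, the restriction to this component has the form $r_x\otimes u_x$, with $u_x$ a unitary on $H$.
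By monoidality, the classes of the $u_x$ in $PU(H)$ define a grading of $\cP$, so we may take every $u_x=1$.
Then $r$ is monoidal, which gives $\theta_{e''}\cong\theta_e\theta_{e'}$ and identifies $r$ with $R_{e''}$.
Thus the $R_e$ are natural and monoidal in $e$ as well, and they make $x\boxtimes e\mapsto xe$ a tensor equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Wreath}]
Let $\cC$ be a composite with $\cA\not\subseteq\cB$.
Then $\cD$ is trivial, and Theorem \ref{thm:Main} provides a point stabilizer $\cN$.
Choose any $v$ and any grading exhibiting $\cN$ as a point stabilizer.
There are $k$ cosets $b\bN$ at $v$, and the squared dimensions of their generators add up to $k$.
So these generators $g_1=1,g_2,\dots,g_k$ are invertible, and the grading is the map $\pi$ of Theorem \ref{thm:Stabilizer}.

Every simple $h\in\cN$ is linking, so $h\cA=\cA h$.
By Lemma \ref{lem:Crossed}, $\cA\cN\simeq\cA\boxtimes\cN$.
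Hence there is a copy of $\cA$ at every $\cN$-vertex, and these copies commute with $\bN$.
Conjugating the copy at the right vertex of $g_j$ by $g_j$ gives a subcategory $\cA_j\subseteq\cC_v$.
The $\cA_j$ are distinct, since $\bar g_ig_j\notin\bN$ for $i\neq j$.
They generate $\cC_v$ together with $\cB_v$, and $b\cA_j=\cA_{\pi_b(j)}b$ for every simple $b\in\cB_v$.

Apply Theorem \ref{thm:Main} to $\cA_i$ and $\cA_j$, with $i\neq j$.
The resulting point stabilizer in $\cA_j$ cannot be trivial, for then $\cA_j$ would be pointed.
So it is all of $\cA_j$, and $a\cA_i=\cA_ia$ for every simple $a\in\cA_j$.
It follows that $\cP=\cA_1\cdots\cA_k$ is a subcategory, and that $\cC_v=\cP\cB_v$.

For subcategories $\cE$ and $\cF$, the set $\cE\cF$ has dimension $\dim\cE\dim\cF/\dim(\cE\cap\cF)$ \cite{Gel}.
Since $\dim\cC=(\dim\cA)^k\dim\cB$, the intersections $\cA_i\cap\cA_{i+1}\cdots\cA_k$ and $\cP\cap\cB_v$ are all trivial.
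Repeated use of Lemma \ref{lem:Crossed} now gives $\cP\simeq\cA^{\boxtimes k}$, and then $\cC_v\simeq\cP\rtimes\cB_v$.

An autoequivalence of $\cP$ which preserves each factor is trivial on each factor.
It is therefore given by bicharacters of the universal grading groups of the factors, and these groups are trivial.
So $\theta_b$ is the permutation $\pi_b$.
Our equivalence is the identity on $\cB_v$ and takes $\cA_1$ to the first factor.
Returning from $v$ to the trivial vertex, we see that $\cN$ determines the composite.

Conversely, given a point stabilizer $\cN$, the category $\cA^{\boxtimes k}\rtimes\cB_v$ contains $\cA_1\boxtimes\cN_v$.
Take bimodules over the Q-system in $\cN_v$ which recovers $\cB$ from $\cB_v$.
The result contains $\cA\boxtimes\cN$ and $\cB$, and by transitivity it is generated by $\cA$ and $\cB$.
The objects of $\cB_v$ normalizing $\cA_1$ are exactly those of $\cN_v$, so this composite corresponds to $\cN$.
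\end{proof}

\begin{ex}
Let $n\geq3$.
In $\mathrm{Vec}_G$ the point stabilizers are the subgroups, so $A_{2n}$ has exactly two finite depth composites with $A_3$, whereas $A_4$ has three.
The even half of $A_5$ is $\Rep(S_3)$.
Its point stabilizers are $\Rep(S_3)$ itself and $\Rep(\mathbb Z/2)$, the latter of degree $3$.
So $A_{2n}$ also has exactly two finite depth composites with $A_5$.
If no category Morita equivalent to $\cB$ has a nontrivial grading, then the only composite with $\cA\not\subseteq\cB$ is $\cA\boxtimes\cB$.
\end{ex}

{\footnotesize
\begin{thebibliography}{EGNO15}

\bibitem[AMP23]{AMP}
Afzaly, Morrison, and Penneys.
The classification of subfactors with index at most $5\frac14$.
\emph{Mem. Amer. Math. Soc.} 284, 2023. arXiv:1509.00038.

\bibitem[BH96]{BH}
Bisch and Haagerup.
Composition of subfactors: new examples of infinite depth subfactors.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 29, 1996.

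\bibitem[BJ97]{BJ}
Bisch and Jones.
Algebras associated to intermediate subfactors.
\emph{Invent. Math.} 128, 1997.

\bibitem[CHJP22]{CHJP}
Chen, Hern\'andez Palomares, Jones, and Penneys.
Q-system completion for C* 2-categories.
\emph{J. Funct. Anal.} 283, 2022.

\bibitem[EM18]{EM1}
Edie-Michell.
The Brauer-Picard groups of fusion categories coming from the ADE subfactors.
\emph{Internat. J. Math.} 29, 2018.

\bibitem[EM19]{EM2}
Edie-Michell.
A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$.
arXiv:1904.08909.

\bibitem[EGNO15]{EGNO}
Etingof, Gelaki, Nikshych, and Ostrik.
\emph{Tensor categories}.
Amer. Math. Soc., 2015.

\bibitem[ENO05]{ENO}
Etingof, Nikshych, and Ostrik.
On fusion categories.
\emph{Ann. of Math.} 162, 2005.

\bibitem[Gel17]{Gel}
Gelaki.
Exact factorizations and extensions of fusion categories.
\emph{J. Algebra} 480, 2017.

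\bibitem[HL26a]{HL1}
He and Liu.
Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories.
arXiv:2610.41811.

\bibitem[HL26b]{HL2}
He and Liu.
Finite composites of the Fibonacci category with pointed fusion categories.
arXiv:2610.41891.

\bibitem[IMP13]{IMP}
Izumi, Morrison, and Penneys.
Fusion categories between $\cC\boxtimes\cD$ and $\cC*\cD$.
arXiv:1308.5723.

\bibitem[Liu15]{Liu}
Liu.
Composed inclusions of $A_3$ and $A_4$ subfactors.
\emph{Adv. Math.} 279, 2015. arXiv:1308.5691.

\bibitem[MP15]{MP}
Morrison and Penneys.
2-supertransitive subfactors at index $3+\sqrt5$.
\emph{J. Funct. Anal.} 269, 2015.

\bibitem[MPP24]{MPP}
M\"uller, Pe\~na Pollastri, and Plavnik.
On bicrossed product of fusion categories and exact factorizations.
Preprint, 2024.

\bibitem[Ost03a]{Ost1}
Ostrik.
Fusion categories of rank 2.
\emph{Math. Res. Lett.} 10, 2003.

\bibitem[Ost03b]{Ost2}
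Ostrik.
Module categories, weak Hopf algebras and modular invariants.
\emph{Transform. Groups} 8, 2003.

\bibitem[Reu23]{Reu}
Reutter.
Uniqueness of unitary structure for unitarizable fusion categories.
\emph{Comm. Math. Phys.} 397, 2023.

\end{thebibliography}
}

\end{document}
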